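# Graph Scheduling with a Cube-Root Additive Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rohwedder and Schnaars showed that Graph Scheduling with group completion times admits a polynomial-time schedule of cost $(2+\varepsilon)\mathrm{OPT}+O(1/\varepsilon)W$, where $W$ is the total job weight. We reduce the additive term to $O(1/\sqrt\varepsilon)W$. This follows from a guarantee for each edge: an edge with mean completion time $C$ in the time-indexed LP is scheduled by time $2C+O(C^{1/3})$. We also improve the approximation ratio of Graph Scheduling from $3.93$ to $55/16=3.4375$, and that of unit-size Data Migration from $2.617$ to $1+\sqrt2<2.415$.

## 1. Introduction

An instance of **Graph Scheduling** consists of a loopless multigraph $G=(V,E)$ with $m$ explicitly listed edges, and nonempty jobs $J_j\subseteq E$ with weights $w_j\ge0$. Jobs may overlap. A schedule is a proper edge colouring $\sigma:E\to\{1,2,\dots\}$, and its cost is $\sum_j w_j\max_{e\in J_j}\sigma(e)$. Write $W=\sum_jw_j$.

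In **Coflow Scheduling**, $G$ is bipartite and the jobs are disjoint. In **Data Migration**, the jobs are the stars $\delta(v)$.

### Previous results

The best previous results for general multigraphs are due to Rohwedder and Schnaars [1]. Their main theorem gives cost
$$(2+\varepsilon)\mathrm{OPT}+O(1/\varepsilon)\,W,$$
which is $2\,\mathrm{OPT}+O(\mathrm{OPT}^{1/2}W^{1/2})$ for the best $\varepsilon$. It extends their bound for coflows [2]. To my knowledge, no better order of dependence on $\varepsilon$ was known even for coflows. They also obtain the ratios $1104/281<3.93$ for Graph Scheduling and $2.617$ for Data Migration, the latter improving Mestre's $2.618\ldots$ [3].

For coflows, Cherniavskii et al. [4] recently obtained the ratio $58/21$ by methods that use bipartiteness. Any constant ratio below $2$ is NP-hard, already for coflows [5]. With arbitrary preemption, the ratio $2+\varepsilon$ is attainable [6].

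### New results

Let $P$ be the matching polytope of $G$. A *fractional schedule* is a sequence $x_1,\dots,x_m\in P$ with $\sum_t x_t(e)=1$ for every edge $e$. Put $C_e=\sum_t t\,x_t(e)$.

All algorithms below are deterministic and run in polynomial time. All implicit constants are absolute.

**Theorem 1.** Given a fractional schedule, one can compute a schedule $\sigma$ with
$$\sigma(e)\le 2C_e+O(C_e^{1/3})\qquad\text{for every edge }e.$$
Consequently, one can compute a schedule of cost at most $2\,\mathrm{OPT}+O(\mathrm{OPT}^{1/3}W^{2/3})$. Simultaneously for all $\varepsilon>0$, its cost is at most
$$(2+\varepsilon)\mathrm{OPT}+O(1/\sqrt\varepsilon)\,W.$$

**Theorem 2.** Graph Scheduling has a $55/16$-approximation.

**Theorem 3.** Data Migration with unit-size edges has a $(1+\sqrt2)$-approximation.

### Idea of Theorem 1

Earlier algorithms divide time into blocks of length $L$, assign edges to blocks, and colour each block separately. An edge due at time $T$ loses $O(1)$ for each earlier block and up to $L$ in its own block. The total is of order $T/L+L\ge\sqrt T$.

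We use much longer blocks, with $L\approx T^{2/3}$. An edge whose deadline lies inside a block may enter that block *on trial*. It then also reserves a fraction of a place in an earlier *backup* block, and moves there if its colour is too late.

A smoothed LP solution has only $O(L)$ trial edges at each vertex across a whole phase of length $\Theta(T)$. We recolour all blocks of the phase jointly, so that the reservations are exceeded by only $O(\sqrt L)$. The total error becomes
$$T/L+\sqrt L+L^2/T=O(T^{1/3}),$$
where the last term comes from treating the smoothed solution as constant within a block.

## 2. Preliminaries

For $y\in\mathbb R^E_{\ge0}$ define
$$\|y\|=\max\Big\{\max_v y(\delta(v)),\ \max_{|U|\ge3\text{ odd}}\frac{2y(E[U])}{|U|-1}\Big\}.$$
For an edge set $F$, write $\|F\|=\|\mathbf 1_F\|$. This function is monotone, homogeneous and subadditive, and $\|y\|\le\frac32\max_v y(\delta(v))$.

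By Edmonds' theorem, $P=\{y\ge0:\|y\|\le1\}$. These inequalities can be separated in polynomial time (Padberg–Rao), so vertices of the LPs below can be computed in polynomial time. See [7] for these facts.

As in [1], we use the algorithmic Goldberg–Seymour theorem. The existence statement is published in [8]. Polynomial-time algorithms are given in the preprints [9, Theorem 1.1] and [10].

**Theorem GS.** In polynomial time, an edge set $F$ can be properly coloured with
$$\max\Big\{\Delta(F)+1,\ \max_{|U|\ge3\text{ odd}}\Big\lceil\frac{2|F\cap E[U]|}{|U|-1}\Big\rceil\Big\}\le\lfloor\|F\|\rfloor+1$$
colours.

**The LP.** Minimise $\sum_jw_jZ_j$ over fractional schedules, subject to $Z_j\ge C_e$ for $e\in J_j$. Some optimal schedule uses at most $m$ slots, so the optimum $\mathrm{LP}$ is at most $\mathrm{OPT}$.

**Smoothing.** Set $x_t=0$ for $t>m$. For an integer $u\ge1$ let
$$Y(u)=\sum_{t<u}(1-t/u)\,x_t .$$
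This is the cumulative form of a kernel used by Bhangale and Zhang [11] for min-latency set cover, in the framework of Bansal, Batra, Farhadi and Tetali [12].

**Lemma 4.**

(a) $1-C_e/u\le Y_e(u)\le1$.

(b) If $u\le u'$ and $0\le h\le h'$, then $z=h'Y(u')-hY(u)$ satisfies
$$\|z\|\le \frac{h'(u'-1)-h(u-1)}2,\qquad (h'-h)Y_e(u')\le z(e)\le h'-h+h\Big(1-\frac u{u'}\Big).$$

(c) For $C\ge1$, each vertex meets at most $2C-1$ edges with $C_e\le C$.

*Proof.* Part (a) follows from $1-t/u\le(1-t/u)_+\le1$.

For (b), $z$ is a nonnegative combination of the $x_t$, and $\sum_{1\le t<u}(1-t/u)=(u-1)/2$. This gives the norm bound. For the other bounds, write $z=(h'-h)Y(u')+h(Y(u')-Y(u))$ and use
$$0\le(1-t/u')_+-(1-t/u)_+\le1-u/u'.$$

For (c), any $N$ edges at one vertex have total mass $N$, with at most one unit in each slot. Their values $C_e$ therefore sum to at least $N(N+1)/2$. ∎

We also need a standard uncrossing fact. Given $\|y\|\le\Lambda$, call an odd set $U$ *tight* if $y(E[U])=\Lambda(|U|-1)/2$. Singletons are tight.

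**Lemma 5.** There is a laminar family $\mathcal L$ such that, restricted to the support of $y$, the vector $\mathbf 1_{E[U]}$ of every tight set $U$ lies in the span of the vectors $\mathbf 1_{\delta(v)}$, $v\in V$, and $\mathbf 1_{E[B]}$, $B\in\mathcal L$.

*Proof.* Take a maximal laminar family $\mathcal L$ of tight sets. Say that two sets *cross* if they intersect and neither contains the other. We induct on the number of members of $\mathcal L$ crossed by a tight set $A$. If there are none, then $A\in\mathcal L$.

Otherwise let $A$ cross $B\in\mathcal L$. According as $|A\cap B|$ is odd or even, use
$$\mathbf 1_{E[A]}+\mathbf 1_{E[B]}\le\mathbf 1_{E[A\cap B]}+\mathbf 1_{E[A\cup B]}$$
or
$$\mathbf 1_{E[A]}+\mathbf 1_{E[B]}\le\mathbf 1_{E[A\setminus B]}+\mathbf 1_{E[B\setminus A]}+\sum_{v\in A\cap B}\mathbf 1_{\delta(v)}.$$
Evaluated at $y$, the left side equals the upper bound that $\|y\|\le\Lambda$ gives for the right side. So the two odd sets on the right are tight, and equality holds on the support of $y$.

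By laminarity, every member of $\mathcal L$ crossing one of these two sets also crosses $A$. Neither of them crosses $B$, so induction applies. ∎

## 3. Rounding options with many edges

The next lemma adapts the vertex-dropping method of [1]. We allow one decision to place weighted loads on many edges, in several copies of $G$.

There are finitely many *bins* and *items*, and each item has its own finite set of *options*. Option $o$ puts a load $\ell_{o,a}\in\mathbb Q_{\ge0}^E$ in bin $a$. Its *size* is $\sum_{a,e}\ell_{o,a}(e)$. Bin $a$ also has a fixed load $f_a\in\mathbb Q^E_{\ge0}$.

A *fractional choice* $p$ gives a probability distribution on the options of each item. The resulting load in bin $a$ is
$$y_a(p)=f_a+\sum_op_o\ell_{o,a}.$$

**Lemma 6.** Suppose every option has size at most $R$. Given a fractional choice $p$ and rationals $\Lambda_a\ge\|y_a(p)\|$, one can compute an integral choice $p'$ with $\|y_a(p')\|\le\Lambda_a+36R$ for all $a$.

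*Proof.* Initially all pairs $(v,a)$ are *live* and all options are *unfixed*. The algorithm fixes options to $0$ or $1$ and *retires* pairs.

When $(v,a)$ is retired, we *detach* the terms $p_o\ell_{o,a}(e)$ for all currently unfixed $o$ and all $e\in\delta(v)$. Let $\tilde y_a(p)$ be $y_a(p)$ with all detached terms omitted. Consider the polytope of fractional choices that respect the fixed values and satisfy
$$\|\tilde y_a(p)\|\le\Lambda_a\quad\text{for all }a,\tag{1}$$
$$y_a(p)(\delta(v))\le\Lambda_a\quad\text{for all live }(v,a).\tag{2}$$

In each iteration, compute a vertex of this polytope and fix its integral coordinates. If unfixed options remain, retire a live pair with
$$\sum_{o\text{ unfixed}}\ell_{o,a}(\delta(v))\le12R.\tag{3}$$
Retiring a pair preserves feasibility.

*A pair satisfying (3) exists.* Let $s>0$ options be unfixed. Let $n_a$ be the number of live vertices in bin $a$, and let $n=\sum_an_a$. Restricted to the unfixed coordinates, the tight constraints have rank $s$.

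An item with an unfixed option has at least two, so the item equations contribute rank at most $s/2$. Constraints (2) contribute at most $n$.

In $\tilde y_a$, unfixed options contribute only to edges that lie in the support of $\tilde y_a$ and have both ends live. Apply Lemma 5 to $\tilde y_a$. At most $n_a$ degree vectors give nonzero forms in the unfixed coordinates. The form given by a laminar set depends only on its live vertices, and vanishes unless there are at least two. A laminar family on $n_a$ points has at most $n_a$ sets of size at least two. So (1) contributes rank at most $2n_a$ for bin $a$.

Hence $s\le s/2+3n$, that is, $s\le6n$. The left sides of (3), summed over all live pairs, total at most $2Rs\le12Rn$. Some live pair therefore satisfies (3).

*The error.* Every iteration but the last retires a pair, so we reach an integral $p'$ in polynomial time. Live pairs still satisfy (2). A retired pair satisfied (2) when it was retired, and by (3) its degree has since grown by at most $12R$.

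By (3), the detached load on $E[U]$ in any bin is at most $12R|U|$. For odd $|U|\ge3$, constraint (1) now gives
$$\frac{2y_a(p')(E[U])}{|U|-1}\le\Lambda_a+\frac{24R|U|}{|U|-1}\le\Lambda_a+36R.\qquad∎$$

## 4. Recolouring many blocks at once

The next lemma is the main new step. Its error does not depend on the number of blocks. Cutting alternating paths and cycles into short pieces is an idea from Arora, Frieze and Kaplan [13]. Here both the cuts and the colour swaps are chosen by Lemma 6.

**Lemma 7.** There is an absolute constant $\gamma\in\mathbb N$ with the following property. Let $r=2^d$, and suppose we are given:

- disjoint edge sets $F_b$, each properly coloured with colours $1,\dots,N_b$, where $N_b\le r^2$;
- a set $M\subseteq\bigcup_bF_b$ of *marked* edges with $\|M\|\le r^2$;
- for each $e\in M$, a rational $q_e\in[0,1]$ and a bin $a(e)$;
- for each bin $a$, a fixed load $f_a$ and a bound $\Lambda_a$ with
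$$\Big\|f_a+\sum_{e\in M:\,a(e)=a}(1-q_e)\mathbf 1_e\Big\|\le\Lambda_a.$$

Then one can compute $Q\subseteq M$ and proper colourings of the sets $F_b\setminus Q$ with colours $1,\dots,N_b$ such that:

(a) every marked $e\in F_b\setminus Q$ has colour at most $q_eN_b+2r$;

(b) $\big\|f_a+\sum_{e\in Q:\,a(e)=a}\mathbf 1_e\big\|\le\Lambda_a+\gamma r$ for every bin $a$.

*Proof.* For each $b$, set aside the first $N_b\bmod r$ colours. Split the others into $r$ consecutive *cells*, each with $\lfloor N_b/r\rfloor\le r$ colours. Cell $i$ is *late* for a marked edge $e$ if $i>\lceil q_er\rceil$. A colour outside the late cells is at most
$$r+(q_er+1)\lfloor N_b/r\rfloor\le q_eN_b+2r.\tag{4}$$

For $0\le j\le d$, partition the cells into $2^j$ consecutive *level-$j$ intervals* of equal length. Round $j$, for $j=0,\dots,d-1$, passes from level $j$ to level $j+1$. At level $j$, define $\phi(e)$ for a marked edge $e$ as follows:

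- $\phi(e)=1$ if $e$ has been deleted;
- $\phi(e)=0$ if its colour was set aside;
- otherwise, $\phi(e)$ is the fraction of cells late for $e$ in the level-$j$ interval containing its colour.

The current load of bin $a$ is $f_a+\sum_{a(e)=a}\phi(e)\mathbf 1_e$. Initially $\phi(e)\le1-q_e$, so this load has norm at most $\Lambda_a$.

Call $e$ *undecided* if $0<\phi(e)<1$, and let $S_j$ be the set of undecided edges at the start of round $j$. Put
$$R_j=\lceil(3/4)^jr\rceil,\qquad K_j=2^{-j}r^2+432r.$$
We maintain $\|S_j\|\le K_j$, which holds for $j=0$.

In round $j$, pair the $i$-th colour in the left half of each level-$j$ interval with the $i$-th colour in its right half. Within $F_b$, the edges of each colour pair form disjoint paths and even cycles. We process all these components, for all $b$, together.

*Cutting.* List the undecided edges of each component in their order along it. Split the list into *runs* of $R_j$ consecutive edges and a remainder of fewer than $R_j$ edges.

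Apply Lemma 6 with one new bin. The items are the runs, and an option selects one edge $e$ of the run, with load $\mathbf 1_e$. The uniform fractional choice has norm at most $K_j/R_j$. We obtain one edge from each run, forming a set of norm at most $K_j/R_j+36$. Delete these edges. The norm of each original bin grows by at most this amount.

Call the remaining two-coloured components *pieces*. A piece contains no complete run, so it meets at most two runs and one remainder. It therefore has fewer than $3R_j$ undecided edges.

*Swapping.* Exchanging the two colours on any collection of pieces keeps the colourings proper. It also keeps each edge in its level-$j$ interval, so edges with $\phi\in\{0,1\}$ have the same value at level $j+1$.

For an undecided edge, keeping and swapping its piece put it in opposite halves of its interval. The two resulting values of $\phi$ average to its present value. At least one of them is $0$ or $1$, because its late cells form a suffix.

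Apply Lemma 6 with the pieces as items and the options "keep" and "swap", each with probability $1/2$. For every undecided edge $e$ of the piece, an option puts the new value of $\phi(e)$ on $e$ in bin $a(e)$. If $e$ remains undecided, the option also puts $\mathbf 1_e$ in an auxiliary bin. All other loads are fixed.

Options have size at most $6R_j$. The fractional loads of the original bins equal their current loads, and that of the auxiliary bin is at most $\frac12\mathbf 1_{S_j}$. So our bound for each original bin grows by at most $216R_j$, and
$$\|S_{j+1}\|\le K_j/2+216R_j\le K_{j+1}.$$

*Conclusion.* At level $d$ the intervals are single cells, so $\phi$ is integral. Let $Q=\{e\in M:\phi(e)=1\}$. Then (4) gives (a). The total growth in each bin is at most
$$\sum_{j<d}\Big(\frac{K_j}{R_j}+36+216R_j\Big)\le\sum_{j<d}\Big(r(2/3)^j+432(4/3)^j+252+216r(3/4)^j\Big).$$
This is $O(r)$, since $d\le r$ and $\sum_{j<d}(4/3)^j\le2^d=r$. This proves (b). ∎

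## 5. Proof of Theorem 1

### 5.1 Blocks and phases

Let $n_0=1000$ and $n_{k+1}=\lceil1.1\,n_k\rceil$, so that $1.1\,n_k\le n_{k+1}\le1.101\,n_k$. Let $K\ge0$ be least with $n_{K+1}^3\ge3m$.

The blocks are indexed by $b=972,\dots,n_{K+1}$. For $0\le k\le K$, *phase $k$* consists of the blocks $n_k<b\le n_{k+1}$. Its *backup blocks* are the 28 blocks just before it:
$$A_k=\{n_k-27,\dots,n_k\}.$$
These sets are disjoint, and for $k\ge1$ the set $A_k$ lies in phase $k-1$.

Put $\eta_b=1/n_k$ for $b\in A_k$, and $\eta_b=0$ for all other blocks. Thus $\eta_b\le1/b$. Define
$$h_b=2-\sum_{a>b}\eta_a.$$
Summing a geometric series gives
$$0\le2-h_b\le28\sum_{k:\,n_k>b}\frac1{n_k}\le\frac{308}b<\frac12.\tag{5}$$

Let
$$X_b=h_bY(b^3),\quad \tau_b=\frac{h_b(b^3-1)}2,\quad z_b=X_b-X_{b-1},\quad L_b=\tau_b-\tau_{b-1},$$
where $X_{971}=0$ and $\tau_{971}=0$. Here $z_b$ is the fractional content of block $b$, and $L_b$ is its nominal length. Lemma 4(b) gives $z_b\ge0$ and $\|z_b\|\le L_b$. For $b>972$ we also have
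$$L_b\le\tfrac12\eta_bb^3+3b^2\le4b^2,\qquad z_b(e)\le\eta_b+6/b\le7/b.\tag{6}$$

### 5.2 A deadline inside a block

Put $\psi_b(C)=h_b(1-C/b^3)$ and $\theta_b=b^3(1-1/h_b)$. Then $X_b(e)\ge\psi_b(C_e)$ by Lemma 4(a), and $\psi_b(C)\ge1$ exactly when $C\le\theta_b$. The $\theta_b$ are increasing, and (5) gives
$$b^3/3\le\theta_b\le b^3/2,\qquad b^3-2\theta_b=O(b^2).\tag{7}$$

The *home* of an edge $e$ is the least $b\ge n_0$ with $C_e\le\theta_b$. It exists because $C_e\le m\le\theta_{n_{K+1}}$. Call $e$ *small* if its home is $n_0$. For any other edge, with home $b$, define $q_e\in(0,1]$ by
$$(1-q_e)\psi_{b-1}(C_e)+q_e\psi_b(C_e)=1.\tag{8}$$

**Lemma 8.** If the home $b$ of $e$ lies in phase $k$, then:

(a) $X_{b-1}(e)+q_ez_b(e)\ge1$;

(b) $\tau_{b-1}+q_eL_b\le2C_e+O(b)$;

(c) $z_a(e)\ge z_b(e)/28$ for every $a\in A_k$.

*Proof.* Part (a) follows from (8) and $X_a(e)\ge\psi_a(C_e)$.

For (b), expanding the square shows that
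$$\tau_a\le\frac{h_aa^3}2=2C_e\,\psi_a(C_e)+\frac{h_a}{2a^3}(a^3-2C_e)^2 .$$
We have $\theta_{b-1}<C_e\le\theta_b$, so (7) gives $|a^3-2C_e|=O(b^2)$ for $a\in\{b-1,b\}$. The last term is therefore $O(b)$. Combine the inequalities for $a=b-1$ and $a=b$ with weights $1-q_e$ and $q_e$, and use (8).

For (c), we have $b/a\le1.101/0.973$, so $C_e\le b^3/2\le\frac34a^3$. Hence $Y_e(a^3)\ge1/4$. Lemma 4(b) and (6) give
$$z_a(e)\ge\eta_aY_e(a^3)\ge\frac1{4n_k}\ge\frac{z_b(e)}{28}.\qquad∎$$

### 5.3 Assigning edges to blocks

We apply Lemma 6 with the edges as items. There is one bin for each block and one auxiliary bin for each phase. The *plain option $a$* of an edge $e$ assigns it to block $a$, with load $\mathbf 1_e$ there.

A small edge has the plain options $a\le n_0$, with weights $z_a(e)$. These weights sum to $X_{n_0}(e)\ge1$.

An edge $e$ whose home $b$ lies in phase $k$ has two kinds of options.

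- For each $a\in A_k$, it has a *trial option* of weight $z_b(e)/28$. This assigns $e$ to block $b$, with backup $a(e)=a$. Its loads are $\mathbf 1_e$ in block $b$, a *reservation* $(1-q_e)\mathbf 1_e$ in block $a$, and $\mathbf 1_e$ in the auxiliary bin of phase $k$.
- For each $a<b$, it has the plain option $a$. The weight is $z_a(e)$ if $a\notin A_k$, and $z_a(e)-(1-q_e)z_b(e)/28$ if $a\in A_k$.

These weights are nonnegative by Lemma 8(c). They sum to $X_{b-1}(e)+q_ez_b(e)$, which is at least $1$ by Lemma 8(a).

Divide each edge's weights by their sum to obtain a fractional choice. Its load in block $a$ is at most $z_a$ coordinatewise. By (6), (7) and Lemma 4(c), its load in the auxiliary bin of phase $k$ has norm at most
$$\frac7{n_k}\cdot\frac32\,n_{k+1}^3\le15n_k^2.$$

Options have size at most $3$. Lemma 6 therefore gives an integral choice in which the load of each block $b$, including reservations, has norm at most $L_b+108$. Moreover, the set $M_k$ of trial edges of phase $k$ satisfies $\|M_k\|\le16n_k^2$.

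### 5.4 Resolving the trials

Let $\beta=\gamma+6$, and let $r_k$ be the power of two in $[\beta n_k,2\beta n_k)$. Give block $b$ the following number of slots:
$$N_b=\begin{cases}\lfloor L_b\rfloor+109+\gamma r_k&\text{if }b\in A_k,\\ \lfloor L_b\rfloor+109&\text{if $b$ is not a backup block.}\end{cases}$$
For $b$ in phase $k$, (6) gives
$$N_b\le4n_{k+1}^2+109+2\gamma\beta n_{k+1}\le(6+\gamma\beta)n_k^2\le r_k^2.$$
Also $\|M_k\|\le r_k^2$.

Process the phases in the order $k=K,\dots,0$, maintaining this invariant: when phase $k$ is reached, each of its blocks $b$ has no reservations and holds an edge set $F_b$ with $\lfloor\|F_b\|\rfloor+1\le N_b$. By Section 5.3, this holds for every block that is not a backup block. In particular it holds throughout phase $K$.

To process phase $k$, colour each of its sets $F_b$ with $N_b$ colours by Theorem GS. Apply Lemma 7 with $r=r_k$, marked set $M_k$, and bins $A_k$. The fixed load $f_a$ is the indicator vector of the edges assigned to block $a$, and $\Lambda_a=L_a+108$. The hypothesis on the bins holds because the blocks of $A_k$ have not yet been changed.

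Move each $e\in Q$ to block $a(e)$, where it is unmarked, and cancel the reservations of $M_k$. By Lemma 7(b), each $a\in A_k$ now holds an edge set of norm at most $L_a+108+\gamma r_k$. This maintains the invariant.

After phase $0$, the blocks $b\le n_0$ satisfy the same bound. Colour them by Theorem GS, and concatenate all blocks in increasing order to obtain $\sigma$.

### 5.5 Completion times

We have $N_a\ge L_a$ for every block. Since the $n_k$ grow geometrically,
$$\sum_{a\le b}(N_a-L_a)\le109b+28\gamma\sum_{k:\,n_k\le b+27}r_k=O(b).$$

Small edges finish by time $O(1)$, which suffices because $C_e\ge1$.

Now let $e$ have its home $b$ in phase $k$. Either $e$ ends up in an earlier block, or it is a trial edge that stays in block $b$ and satisfies Lemma 7(a). In both cases, Lemma 8(b) gives
$$\sigma(e)\le\sum_{a<b}N_a+q_eN_b+2r_k\le\tau_{b-1}+q_eL_b+O(b)\le2C_e+O(b).$$
Since $C_e>\theta_{b-1}\ge(b-1)^3/3$, we conclude that $\sigma(e)\le2C_e+c\,C_e^{1/3}$ for an absolute constant $c$.

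There are $O(m^{1/3})$ blocks, and all numbers used are rationals of polynomial length. So the algorithm runs in polynomial time.

Applied to an optimal LP solution, it gives cost at most
$$\sum_jw_j\big(2Z_j+cZ_j^{1/3}\big)\le2\,\mathrm{OPT}+c\,\mathrm{OPT}^{1/3}W^{2/3},$$
by concavity. Finally, $cZ^{1/3}\le\varepsilon Z+c^{3/2}/\sqrt\varepsilon$ for all $Z\ge0$: the first term suffices if $Z\ge(c/\varepsilon)^{3/2}$, and the second suffices otherwise. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

For short blocks we need sharper rounding. The degree error of one in the next lemma comes from a counting argument of Király, Lau and Singh [14]; see also [4]. The new point is that the same count can also control multiplicities and exclude regular components.

**Lemma 9.** Let $L_b$ be positive integers. Let $p_b\in\mathbb Q^E_{\ge0}$ satisfy $\sum_bp_b=\mathbf 1_E$ and $\|p_b\|\le L_b$. One can compute a partition of $E$ into sets $F_b\subseteq\operatorname{supp}p_b$ such that:

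(a) $F_b$ has maximum degree at most $L_b+1$;

(b) any three vertices span at most $L_b+2$ edges of $F_b$;

(c) no component of $F_b$ is $(L_b+1)$-regular.

*Proof.* The variables are the currently positive entries $p_b(e)$. A *bundle* $S$ consists of all variables of one block whose edges have the same two ends. Write $p(S)$ for their sum. The bundle has *cap* $\mu(S)=\lceil p(S)\rceil\le|S|$ and *gap* $g(S)=\mu(S)-p(S)$.

Let $H_b$ be the multigraph with $\mu(S)$ parallel edges for each bundle $S$ of block $b$. With the caps regarded as constants, the current point defines the following system in nonnegative variables:

- (A) $\sum_bp_b(e)=1$ for every edge $e$.
- (B) $p(S)\le\mu(S)$ whenever $\mu(S)<|S|$. For other bundles this follows from (A).
- (C) $p_b(\delta(v))\le L_b$ whenever $\deg_{H_b}(v)\ge L_b+2$.
- (D) $p_b(E[U])\le|E(H_b[U])|-1$ whenever $U$ is the vertex set of an $(L_b+1)$-regular component of $H_b$.

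The initial point satisfies its system, since its degrees are at most $L_b$. Repeatedly move to a vertex of the system, delete zero variables, and recompute the caps.

The new point satisfies its new system. Caps never increase, so (C) persists. For (D), consider a component of the new $H_b$ that is $(L_b+1)$-regular. If none of its degrees changed, its constraint was already present. Otherwise one of its vertices was subject to (C). The gaps at that vertex then sum to at least one, which gives (D).

Each change of the system deletes a variable or lowers a cap. After polynomially many steps we therefore reach a point that is a vertex of its own system.

*At this point all gaps are zero.* Suppose not. The number of variables is
$$s=m+\sum_S(|S|-\mu(S))+\sum_Sg(S).\tag{9}$$
There are $m$ constraints (A), and at most $\sum_S(|S|-\mu(S))$ constraints (B).

Let $\Phi$ be half the sum of the left sides of the tight constraints (C), plus the sum of the left sides of the tight constraints (D). Within a block, no vertex of a component in (D) is subject to (C). Thus $\Phi=\sum_Sc_S\,p(S)$ as a linear form, with $c_S\in\{0,\frac12,1\}$.

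The gaps in a tight constraint (C) sum to at least two, and those in a tight constraint (D) sum to one. So the number $t$ of tight constraints of these two types satisfies
$$t\le\sum_Sc_Sg(S)\le\sum_Sg(S).$$
By (9), there are at most $s$ tight constraints in total. All variables are positive and the point is a vertex, so there are exactly $s$, and they are linearly independent. In particular $t>0$, and $c_S=1$ whenever $g(S)>0$.

It follows that $\sum_Sp(S)-\Phi$ is a combination of forms $p(S)$ with $g(S)=0$. If $\mu(S)<|S|$, such a form is the left side of a tight constraint (B). If $\mu(S)=|S|$, each variable of $S$ equals $1$ and is the only variable of its edge, so the form is a sum of left sides of (A). The form $\sum_Sp(S)$ is also a sum of left sides of (A). Hence $\Phi$ is spanned by the tight constraints (A) and (B). Since $t>0$, this contradicts independence.

Now every bundle receives exactly $\mu(S)$ units. By integrality of bipartite flows, we can assign edges to bundles integrally, within the support and with the same totals. Then $F_b$ has the same multiplicities as $H_b$.

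No constraint (C) or (D) can hold when all gaps are zero, so none is present. This proves (a) and (c). The initial caps on any three vertices sum to less than $L_b+3$, which proves (b). ∎

**Colouring the blocks.** If $L_b=1$, then $F_b$ is a union of paths and needs at most two colours. If $2\le L_b\le5$, Theorem GS colours $F_b$ with $L_b+2$ colours. Indeed $\Delta(F_b)+1\le L_b+2$, and every odd set $U$ spans at most $(L_b+2)(|U|-1)/2$ edges:

- For $|U|=3$ this is (b), and for $|U|\ge L_b+2$ it follows from (a).
- For $|U|=5$ and $L_b=4$, (a) allows at most $12$ edges.
- For $|U|=5$ and $L_b=5$, (a) and (c) allow at most $14$ edges.

We now take an optimal LP solution and, following [2], compare shifted block schedules with a greedy schedule.

**Five block schedules.** For $s\in\{1,\dots,5\}$, put $t_0=0$ and $t_i=s+5(i-1)$ for $i\ge1$. By Lemma 4(b), the vectors
$$z_i=2Y(t_i+1)-2Y(t_{i-1}+1)$$
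satisfy $\|z_i\|\le t_i-t_{i-1}$.

Let $i(e)$ be least with $t_{i(e)}\ge\lceil2C_e\rceil-1$. Lemma 4(a) gives $\sum_{i\le i(e)}z_i(e)\ge1$. Discard the later entries of $e$, scale the rest to sum to one, and apply Lemma 9.

For $s=1,\dots,5$, the first block uses at most $2,4,5,6,7$ slots respectively, with average $24/5$. Each later block uses at most $7$ slots.

For a job $j$, put $D=\lceil2Z_j\rceil-1\le2Z_j$. The job finishes within $\lceil(D-s)/5\rceil$ later blocks, and this number averages to $(D-1)/5$ over $s$. Its average completion time is thus at most
$$\frac{24}5+\frac{7(D-1)}5\le\frac{14Z_j+17}5.$$
So one of the five schedules costs at most $\frac{14}5\mathrm{LP}+\frac{17}5W$.

**The greedy schedule.** Process the edges by nondecreasing $C_e$, giving each the first available slot. By Lemma 4(c), at most $2(2C_e-2)$ earlier edges meet $e$. So $e$ finishes by time $4C_e-3$, and the cost is at most $4\,\mathrm{LP}-3W$.

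The cheapest of the six schedules costs at most
$$\frac{15}{32}\Big(\frac{14}5\mathrm{LP}+\frac{17}5W\Big)+\frac{17}{32}\big(4\,\mathrm{LP}-3W\big)=\frac{55}{16}\mathrm{LP}.\qquad∎$$

## 7. Proof of Theorem 3

We combine LP-guided greedy scheduling, as used by Kim [15], with random quantiles, as used by Queyranne and Sviridenko [16]. The improvement comes from omitting the small quantiles, whose share of the LP cost pays for the degree of a vertex. Li [17] obtains the same constant from a time-indexed LP for unit jobs with precedence constraints.

Delete isolated vertices and write $d_v=|\delta(v)|$. Extend a fractional schedule by a probability distribution $\pi_v$ on $\{d_v,\dots,m\}$ for each vertex $v$, subject to
$$\sum_{t\le s}\pi_v(t)\le\sum_{t\le s}x_t(e)\qquad\text{for all }e\in\delta(v)\text{ and }s\le m.$$
Minimise $\sum_vw_vZ_v$, where $Z_v=\sum_tt\,\pi_v(t)$. This LP is a relaxation, because $v$ cannot finish before time $d_v$.

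For $\lambda\in(0,1]$, let $T_v(\lambda)$ be the least $s$ with $\sum_{t\le s}\pi_v(t)\ge\lambda$. Then $T_v(\lambda)\ge d_v$ and $\int_0^1T_v(\lambda)\,d\lambda=Z_v$. Schedule the edges $uv$ greedily, by nondecreasing $\min\{T_u(\lambda),T_v(\lambda)\}$.

Fix a vertex $v$ and an edge $e=uv$. Every edge at $u$ processed no later than $e$ has LP mass at least $\lambda$ in the first $T_v(\lambda)$ slots. So there are at most $T_v(\lambda)/\lambda$ such edges, including $e$. There are $d_v-1$ other edges at $v$. Hence $v$ finishes by time
$$T_v(\lambda)/\lambda+d_v-1.$$

Let $\alpha=1+\sqrt2$, and draw $\lambda$ from $[1/\alpha,1]$ with density $\alpha\lambda$. This is a probability density, since $(\alpha-1/\alpha)/2=1$. Because $d_v\le\alpha\int_0^{1/\alpha}T_v(\lambda)\,d\lambda$, the expected completion time of $v$ is at most
$$\alpha\int_{1/\alpha}^1T_v(\lambda)\,d\lambda+d_v-1\le\alpha Z_v-1.$$

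The vector $(T_v(\lambda))_{v\in V}$ takes at most $m|V|$ values as $\lambda$ varies. Trying all of them gives a schedule of cost at most $(1+\sqrt2)\mathrm{OPT}-W$. ∎

## 8. What remains open

Theorem 1 reduces the order of the additive term but does not remove it, and its constant is large and unoptimised. It remains open whether cost $2\,\mathrm{OPT}+O(W)$, or a purely multiplicative ratio $2+\varepsilon$, can be achieved. For coflows, Theorem 1 improves the asymptotic guarantee, while the ratio $58/21$ of [4] remains better than that of Theorem 2.

## References

1. L. Rohwedder, L. Schnaars. Graph Scheduling with Group Completion Times. ESA 2026. arXiv:2606.31530.
2. L. Rohwedder, L. Schnaars. 3.415-Approximation for Coflow Scheduling via Iterated Rounding. ICALP 2025. arXiv:2502.21197.
3. J. Mestre. Adaptive local ratio. *SIAM J. Comput.* 39 (2010).
4. M. Cherniavskii, A. Fedorovich, M. Koshelev, A. Kupavskii, S. Moiseev, F. Ozhegov, A. Shekhovtsov. Improved Approximations for Coflow Scheduling via Iterated Rounding and Stable Matchings. arXiv:2610.16068.
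5. S. Sachdeva, R. Saket. Optimal inapproximability for scheduling problems via structural hardness for hypergraph vertex cover. CCC 2013.
6. A. Lindermayr, Z. Liu, N. Megow. Polytope Scheduling with Groups: Unified Models and Optimal Guarantees. arXiv:2501.17682.
7. A. Schrijver. *Combinatorial Optimization*. Springer, 2003.
8. G. Chen, G. Jing, W. Zang. Proof of the Goldberg–Seymour conjecture on edge-colorings of multigraphs. *J. Comb. Optim.* 50 (2025).
9. G. Chen, Y. Hao, X. Yu, W. Zang. A short proof of the Goldberg–Seymour conjecture. arXiv:2407.09403.
10. G. Jing. On Edge Coloring of Multigraphs. arXiv:2308.15588.
11. A. Bhangale, Y. Zhang. A 4.509-Approximation Algorithm for Generalized Min Sum Set Cover. arXiv:2605.10031.
12. N. Bansal, J. Batra, M. Farhadi, P. Tetali. Improved Approximations for Min Sum Vertex Cover and Generalized Min Sum Set Cover. arXiv:2007.09172.
13. S. Arora, A. Frieze, H. Kaplan. A new rounding procedure for the assignment problem with applications to dense graph arrangement problems. *Math. Program.* 92 (2002).
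14. T. Király, L. C. Lau, M. Singh. Degree bounded matroids and submodular flows. *Combinatorica* 32 (2012).
15. Y.-A. Kim. Data migration to minimize the total completion time. *J. Algorithms* 55 (2005).
16. M. Queyranne, M. Sviridenko. A $(2+\varepsilon)$-approximation algorithm for the generalized preemptive open shop problem with minsum objective. *J. Algorithms* 45 (2002).
17. S. Li. Scheduling to Minimize Total Weighted Completion Time via Time-Indexed Linear Programming Relaxations. arXiv:1707.08039.
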